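\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bx}{\mathcal{B}^k_{exp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title[Topological classes of piecewise expanding maps]{Topological classes of piecewise expanding maps:\\ {\small optimal smoothness, contractibility and laminations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real $k\geq 1$, the topological class of every piecewise expanding $C^k$ interval map is a contractible $C^k$ submanifold of finite codimension. Unless the class is flat, it is nowhere $C^{k'}$ for $k'>k$. Grotta-Ragazzo and Smania had obtained a $C^{[k/2]}$ manifold for $k\geq 3$, assuming local Lasota-Yorke stability. We also find the exact role of that assumption: for $k\geq 2$ it holds at a map if and only if the topological classes laminate a neighbourhood of that map.
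\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper shows that, with no assumption on the critical orbits,

\medskip
\noindent{\it Every topological class of piecewise expanding $C^k$ maps, $k\geq 1$, is a contractible $C^k$ submanifold of finite codimension.}
\medskip

Manifold structures on conjugacy classes are well known where complex methods apply. See Lyubich \cite{lyubich} for quadratic-like maps and Avila, Lyubich and de Melo \cite{alm} for analytic unimodal maps. Clark and van Strien \cite{cs} proved that the classes of real analytic interval maps with hyperbolic periodic orbits are contractible analytic manifolds, and they obtained a partial lamination.

In finite smoothness, Baladi and Smania \cite{bs} characterized the smooth deformations of piecewise expanding unimodal maps. They also constructed $C^{k-1+Lip}$ deformations in every horizontal direction, under an extra condition when the turning point is periodic. The result closest to ours, and the best we know for general piecewise expanding maps, is due to Grotta-Ragazzo and Smania \cite[Theorem 10.2]{gs}. It says that if $k\geq 3$ and $f$ is locally Lasota-Yorke stable, then the class of $f$ is a $C^{[k/2]}$ Banach manifold of finite codimension.

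We remove the stability hypothesis, allow every real $k\geq 1$, and raise the smoothness to $C^k$ (Theorem \ref{manifold}). The exponent $k$ is optimal at every point of every class that is not flat (Theorem \ref{sharp}). Each class is contractible, and homeomorphic to its tangent space (Theorem \ref{contr}). See Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & \cite[Theorem 10.2]{gs} & This paper\\
\midrule
Smoothness of the maps & $k\geq 3$ & $k\geq 1$\\
Extra hypothesis & Lasota-Yorke stability & none\\
Smoothness of the class & $C^{[k/2]}$ & $C^k$, optimal\\
Topology of the class & not addressed & contractible\\
\bottomrule
\end{tabular}
\vspace{2mm}
\caption{The two manifold theorems.}\label{tab}
\end{table}

The next question is whether these manifolds fit together into a lamination. In general they do not, and Theorem \ref{lam} determines exactly where they do. This set is open and dense, and on it the lamination is H\"older. For $k\geq 2$ it is precisely the set of locally Lasota-Yorke stable maps. The failure of uniform Lasota-Yorke inequalities near periodic critical points goes back to Keller \cite{keller}. See Eslami and G\'ora \cite{eg} for a sufficient condition for stability, and Kom\'alovics and B\'alint \cite{kb} for recent work on the unstable case.

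Several tools are borrowed. The functionals $J_f$ and the horizontal spaces are those of \cite{bs,gs}. The Implicit Function Theorem is applied to extended branches in \cite{gs}, and its use on spaces of orbits goes back to Irwin \cite{irwin}. Playing expansion against the cutting of short intervals is classical, see \cite{ly,bs}, and the sums in Section \ref{short} are a version of Chernov's one-step expansion \cite{chernov}.

\part{Outline of the method}

\section{An order argument instead of a flow}

This part is only a guide, and no proof depends on it.

Suppose $g$ is close to $f$. If the branches of $g$ are extended to $\R$, the equation $g\circ h=h\circ f$ can always be solved away from the critical set by a bounded function $h$. Asking that it also hold at the critical points imposes finitely many equations on $g$. The difficulty is to show that $h$ is then a homeomorphism. In \cite{gs} the conjugacy is the flow of a Log-Lipschitz vector field, and this needs uniform estimates on transfer operators.

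We look instead at the largest amount $\Delta$ by which $h$ reverses the order of two points. Such points are close, so $f^N$ cuts the interval between them at most once. The map $g^N$ stretches reversals by more than $2$, and this forces $\Delta=0$. Only the cuts of the fixed map $f$ matter, so no stability is needed. The argument works in the $C^0$ topology, which is why it also gives global information.

\section{Why a lamination forces stability}

Stability fails when maps near $f$ cut short intervals as fast as they expand them. We show that cutting can never be exponentially faster than expansion. Now deform $f$ inside its class so as to lower the slopes along its critical connections. If the classes form a lamination, every cutting pattern seen near $f$ is also seen near the deformed map, where the expansion is weaker. So at $f$ expansion must win by an exponential margin.

\part{Piecewise expanding maps}

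\section{Maps, horizontal and vertical directions}\label{setting}

Fix $C=\{c_0<\dots<c_n\}$, $I=[c_0,c_n]$ and $I_i=[c_i,c_{i+1}]$, $0\leq i<n$. For $k=m+\beta$, with $m$ an integer and $\beta\in[0,1)$, let $\B^k=\prod_i C^k(I_i)$, with its usual norm $|\cdot|_k$. So $|\cdot|_0$ is the supremum norm. We regard $u=(u_i)\in\B^k$ as a function on $I\setminus C$ with one-sided values $u(c)$ at the $2n$ points
$$c\in\hat C=\{c_0^+,c_1^-,c_1^+,\dots,c_n^-\}.$$
For $k\geq 1$, let $\Bx$ be the set of $f\in\B^k$ with $f_i(I_i)\subset I$ and $|Df_i|>1$ on $I_i$. The signs $\sigma_i$ of $Df_i$ are locally constant, and we fix them. The points $f(c)$, $c\in\hat C$, are the \emph{critical values}.

A \emph{conjugacy} from $f$ to $g$ is a homeomorphism $h$ of $I$ that fixes each point of $C$ and satisfies $h\circ f_i=g_i\circ h$ on each $I_i$. The \emph{topological class} $\T(f)$ consists of the maps in $\Bx$ conjugate to $f$. As in the proof of \cite[Theorem 10.2]{gs}, the points of $C$ are thus marked.

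For $\lambda>1$, let $\E_\lambda$ be the convex set of $g\in\B^0$ such that
\begin{equation}\label{exp}
\sigma_i(g_i(y)-g_i(x))\geq\lambda(y-x)\quad\text{for }x<y\text{ in }I_i.
\end{equation}
A \emph{$\lambda$-map} is an element of $\E_\lambda$ with values in $I$. A \emph{$\lambda$-system} is a tuple of continuous maps $G_i\colon\R\to\R$ satisfying \eqref{exp} on all of $\R$.

Let $f$ be a $\lambda$-map. For a word $\omega=\omega_0\dots\omega_{N-1}$ put $f_\omega=f_{\omega_{N-1}}\circ\dots\circ f_{\omega_0}$. The domains of the $f_\omega$ that have nonempty interior are the \emph{cylinders} of order $N$. They are compact intervals that tile $I$. The \emph{$N$-pieces} of a compact interval $K$ are its nondegenerate intersections with these cylinders. On a piece with word $\omega$, the symbol $f^N$ means $f_\omega$. Let $\tau(x)\in\{0,1,\dots,\infty\}$ be the first time the orbit of $x$ meets $C$.

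\subsection{Horizontal directions}
Let $f\in\Bx$ and let $v$ be bounded. Define $J_f(v)\in\R^{\hat C}$ by
$$J_f(v)_c=v(c)+\sum_{j<\tau(y)}\frac{v(f^j(y))}{Df^{j+1}(y)},\qquad y=f(c),$$
and put $E^h(f)=\{v\in\B^k\colon J_f(v)=0\}$. The equation
\begin{equation}\label{tce}
v=\alpha\circ f-Df\cdot\alpha\quad\text{on }I\setminus C
\end{equation}
has a unique bounded solution vanishing on $C$, namely
$$\alpha(x)=-\sum_{j<\tau(x)}\frac{v(f^j(x))}{Df^{j+1}(x)}.$$
Hence $J_f(v)_c=v(c)-\alpha(f(c))$. In particular $J_f(v)=0$ if $v\in\B^0$ and $\alpha$ is continuous.

\subsection{Vertical directions}\label{vert}
Let $f$ be a $\lambda$-map. Choose $M$ with $\sum_{j\geq M}\lambda^{-j-1}\leq 1/2$. Let $O$ be the set of points $f^j(y)$, where $y$ is a critical value and $j<\min\{M,\tau(y)\}$. It is finite and disjoint from $C$. Take any $\eta>0$ with $2\eta\leq\dist(O,C)$ and $2\eta<\min_i|I_i|$.

For $c\in\hat C$ choose a smooth function $0\leq w_c\leq 1$ on the branch of $c$ that equals $1$ near $c$ and vanishes at distance $\geq\eta$ from $c$. Set $w_c=0$ on the other branches. For $t\in\R^{\hat C}$ put $w_t=\sum t_cw_c$ and $|t|=\max|t_c|$, and let $W$ be the space of these functions. Then $w_t(c)=t_c$ and $|w_t|_0=|t|$. By the choice of $M$, for every critical value $y$,
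\begin{equation}\label{tail}
\sum_{j<\tau(y)}\lambda^{-j-1}|e(f^j(y))|\leq\frac{|t|}{2}\quad\text{if }|e|_0\leq|t|\text{ and }e=0\text{ on }O.
\end{equation}
For $f\in\Bx$ this gives $|J_f(w_t)-t|\leq|t|/2$. So $J_f\colon W\to\R^{\hat C}$ is an isomorphism and $\B^k=E^h(f)\oplus W$.

\section{Solutions of the conjugacy equation}

\begin{lemma}\label{solve}
Let $f$ be a $\lambda$-map and $G$ a $\lambda$-system. There is a unique bounded function $h=h_{f,G}\colon I\to\R$ that fixes each point of $C$ and satisfies $G_i\circ h=h\circ f_i$ in the interior of each $I_i$. If $H$ is any bounded function fixing each point of $C$, and $e=|G_i\circ H-H\circ f_i|$ in the interior of $I_i$, then
\begin{equation}\label{compare}
|h(x)-H(x)|\leq\sum_{j<\tau(x)}\lambda^{-j-1}e(f^j(x))\leq\frac{|e|_0}{\lambda-1}.
\end{equation}
\end{lemma}

\begin{proof}
Each $G_i^{-1}$ is a $1/\lambda$-contraction of $\R$. So replacing $H$ by $G_i^{-1}\circ H\circ f_i$ in the interior of each $I_i$ is a contraction on the bounded functions fixing $C$. Its fixed point is $h$. Off $C$ we have $\lambda|h-H|\leq|h-H|\circ f+e$, and iteration gives \eqref{compare}.
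\end{proof}

A conjugacy from $f$ to a $\lambda$-map $g$ equals $h_{f,G}$ for every $\lambda$-system $G$ extending $g$. So it is unique, and it lies within $|g-f|_0/(\lambda-1)$ of the identity.

\begin{lemma}[Order lemma]\label{order}
Let $f$ be a $\lambda$-map, let $\lambda^N>2$, and suppose all cylinders of $f$ of order $N$ have length at least $\delta$. Let $G$ be a $\lambda$-system and $h=h_{f,G}$. If $|h-\id|_0<\delta/2$ and
\begin{equation}\label{ends}
G(c)=h(f(c))\quad\text{for every }c\in\hat C,
\end{equation}
then $(G_i|_{I_i})$ is a $\lambda$-map, and $h$ is a conjugacy from $f$ to it.
\end{lemma}

\begin{proof}
By \eqref{ends}, $G_i\circ h=h\circ f_i$ on the closed interval $I_i$. Hence $G_\omega\circ h=h\circ f_\omega$ on the cylinder with word $\omega$. If $x<y$ and $h(x)\geq h(y)$, then $y-x<\delta$, so $[x,y]$ has at most two $N$-pieces.

Let $\Delta=\sup_{x\leq y}(h(x)-h(y))$, a finite nonnegative number. The maps $G_\omega$ and $f_\omega$ have the same orientation, and $G_\omega$ expands by at least $\lambda^N$. So $h(x')-h(y')\leq\lambda^{-N}\Delta$ for every piece $[x',y']$. Thus $\Delta\leq2\lambda^{-N}\Delta$. Therefore $\Delta=0$ and $h$ is nondecreasing.

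Let $\ell$ be the supremum of the lengths of the intervals on which $h$ is constant. If $h$ is constant on a piece $P$, then it is constant on $f^N(P)$. So $\ell\leq2\lambda^{-N}\ell$, and $h$ is strictly increasing.

Finally, a one-sided jump of $h$ at $x$ produces a one-sided jump at least $\lambda$ times larger at $f_i(x)$, where $I_i$ is the branch on that side of $x$. Since $h$ is bounded, it has no jumps. So $h$ is a homeomorphism with $h(I_i)=I_i$, and $G_i=h\circ f_i\circ h^{-1}$ on $I_i$.
\end{proof}

\section{Topological classes are $C^k$ manifolds}

\begin{theorem}[Manifold structure]\label{manifold}
Let $k\geq 1$ be real and $f\in\Bx$. Then $\T(f)$ is an embedded $C^k$ submanifold of $\B^k$ of codimension $2n$, with tangent space $E^h(g)$ at $g$. The conjugacy from $f$ to $g$, as an element of $C^0(I)$, is a $C^k$ function of $g\in\T(f)$.
\end{theorem}

The codimension is $\#\hat C$, as in \cite{gs}, where this number is written $2n-2$.

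\begin{proof}
All maps in the class play the same role, so it suffices to work near $f$. Choose $1<\lambda<\lambda'<\inf|Df|$. Extend $f_i$ to a $C^k$ function $F_i$ on $\R$, affine outside a compact set, with $\sigma_iDF_i\geq\lambda'$. For $u\in\B^k$, extend $u_i$ by its Taylor polynomials of degree $m$ at the ends of $I_i$, and multiply by a fixed cutoff function equal to $1$ on $I$. This defines bounded linear operators $T_i\colon\B^k\to C^k(\R)$. For small $u$, the maps $G^u_i=F_i+T_iu$ form a $\lambda$-system.

Let $X$ be the Banach space of bounded functions on $I$ that vanish on $C$. Define $\mathcal F\colon\B^k\times X\to X$ by
$$\mathcal F(u,\alpha)(x)=G^u_i(x+\alpha(x))-f(x)-\alpha(f(x)),\qquad x\in(c_i,c_{i+1}).$$
We claim that $\mathcal F$ is $C^k$. For $1\leq j\leq m$, the $j$th derivative of $e_i(u,y)=G_i^u(y)$ in the directions $(u^1,y_1),\dots,(u^j,y_j)$ is
$$D^jG^u_i(y)\,y_1\cdots y_j+\sum_{l=1}^jD^{j-1}(T_iu^l)(y)\prod_{l'\neq l}y_{l'}.$$
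The functions $D^{j-1}(T_iu^l)$ are Lipschitz with constant $O(|u^l|_k)$. Hence
$$\|D^je_i(u,y)-D^je_i(u',y')\|\leq|D^jG_i^u(y)-D^jG_i^u(y')|+O(|u-u'|_k+|y-y'|).$$
Since $D^jG^u_i$ is uniformly continuous, the right side tends to zero with $|u-u'|_k+|y-y'|$, uniformly in $y$. So the same formulas, applied at each $x$, give continuous Fr\'echet derivatives of $\mathcal F$ up to order $m$. If $\beta>0$, the estimate also shows that $D^m\mathcal F$ is $\beta$-H\"older on bounded sets. This proves the claim.

We have $\mathcal F(0,0)=0$, and $\partial_\alpha\mathcal F(0,0)\alpha=Df\cdot\alpha-\alpha\circ f$ is invertible by \eqref{tce}. The Implicit Function Theorem gives a $C^k$ solution $u\mapsto\alpha_u$ of $\mathcal F(u,\alpha_u)=0$. (For $\beta>0$, differentiate this identity $m$ times to see that the $m$th derivative is H\"older.) By uniqueness $\id+\alpha_u=h_{f,G^u}$. The derivative of $u\mapsto\alpha_u$ at $0$ in the direction $v$ solves \eqref{tce}. Therefore
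$$\Phi(u)=\big(u(c)-\alpha_u(f(c))\big)_{c\in\hat C}$$
is a $C^k$ map with $D\Phi(0)=J_f$, which is onto.

The equation $\Phi(u)=0$ is \eqref{ends}. For small $u$ it implies $f+u\in\T(f)$, by Lemma \ref{order}. Conversely, if $f+u\in\T(f)$ then the conjugacy is $\id+\alpha_u$, and so $\Phi(u)=0$. Thus near $f$ the whole class is the zero set of a $C^k$ submersion, and the conjugacy depends on $u$ in a $C^k$ way.
\end{proof}

Since $\B^k=E^h(f)\oplus W$, the class is locally a graph over $E^h(f)$. Equivalently, there is a $C^k$ map $\psi$ from a neighbourhood of $0$ in $\B^k$ to $W$ such that $\psi(u)$ is the only small element of $W$ with
\begin{equation}\label{psi}
f+u+\psi(u)\in\T(f).
\end{equation}
It is as smooth as the graph. Moreover $\psi(0)=0$, and $D\psi(0)$ vanishes on $E^h(f)$.

\section{The exponent $k$ is optimal}

\begin{theorem}[Flat or exactly $C^k$]\label{sharp}
Let $k\geq1$ and $f\in\Bx$.
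\begin{itemize}
\item[A.] If all critical values of $f$ lie in $C$, then $\T(f)$ is the set of $g\in\Bx$ with $g(c)=f(c)$ for all $c\in\hat C$. This is an open convex subset of an affine subspace.
\item[B.] Otherwise, for every $k'>k$, no nonempty open subset of $\T(f)$ is a $C^{k'}$ submanifold of $\B^k$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of A]
The set described is convex and contains $\T(f)$. At each of its points $\Phi(u)=(u(c))_c$, so it is partitioned into relatively open classes. Being connected, it is a single class.
\end{proof}

\begin{proof}[Proof of B]
The hypothesis is invariant under conjugacy, so we work near $f$. Fix $1<\lambda<\inf|Df|$, and suppose that $\psi$ is $C^{k'}$, where we may assume $k<k'<m+1$. Choose $c\in\hat C$ with $y=f(c)\notin C$.

There is $v\in E^h(f)$ with $v(c)=1$. Indeed, take a continuous $\alpha$ with $\alpha|_C=0$ and $\alpha(y)=1$. Then $v_0=\alpha\circ f-Df\cdot\alpha\in\B^0$ satisfies $J_f(v_0)=0$ and $v_0(c)=1$. Approximate $v_0$ uniformly by an element of $\B^k$, project it to $E^h(f)$ along $W$, and rescale.

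Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[-1/4,1/4]$ and to $0$ outside $[-1/2,1/2]$. Put
$$b_r(x)=\epsilon r^k\chi((x-y)/r).$$
Then $|b_r|_k=O(\epsilon)$ uniformly for small $r$. We fix a small $\epsilon>0$ and let $r\to0^+$. For $0\leq j\leq m+1$ let
$$z_j=\psi(jrv+b_r)-\psi(jrv)\in W.$$
The differences of order $m+1$ and step $rv$ of a $C^{k'}$ map are $O(r^{k'})$, uniformly near $0$. So
\begin{equation}\label{diff}
\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}z_j=O(r^{k'}).
\end{equation}
We will show that $|z_0|_0$ is of order $r^k$, while $z_j=o(r^k)$ for $j\geq1$. This contradicts \eqref{diff}.

Fix $j$. The maps $g=f+jrv+\psi(jrv)$ and $\tilde g=g+b_r+z_j$ belong to $\T(f)$. Let $h$ and $\tilde h$ be the conjugacies from $f$ to them. For small $\epsilon$ and $r$, both are $\lambda$-maps and $|\tilde h-\id|_0<\eta$. On each $I_i$,
$$(\tilde h-h)\circ f=(\tilde g-g)\circ\tilde h+a\cdot(\tilde h-h),$$
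where $a(x)$ is the mean of $Dg$ between $h(x)$ and $\tilde h(x)$. So $|a|\geq\lambda$. Iterating this identity along the critical orbits gives $\tilde J(\tilde g-g)=0$, where
$$\tilde J(u)_d=u(d)+\sum_{l<\tau(f(d))}\frac{u(\tilde h(f^{l+1}(d)))}{a(f(d))\cdots a(f^{l+1}(d))},\qquad d\in\hat C.$$
Thus $\tilde J(z_j)=-\tilde J(b_r)$. By \eqref{tail}, $|\tilde J(w_t)-t|\leq|t|/2$. Hence
\begin{equation}\label{zj}
\tfrac23|\tilde J(b_r)|\leq|z_j|_0\leq2|\tilde J(b_r)|\leq\frac{2\epsilon r^k}{\lambda-1}.
\end{equation}
In particular $h,\tilde h\to\id$ and $a\to Df$ uniformly as $r\to0$. Also
$$\tilde h(y)=\tilde g(c)=y+jr+o(r)+z_j(c).$$
As $k\geq1$, for small $\epsilon$ and $r$ we get $|\tilde h(y)-y-jr|\leq r/4$. So $b_r(\tilde h(y))$ equals $\epsilon r^k$ if $j=0$, and $0$ if $j\geq1$. For each fixed $x\neq y$ we have $b_r(\tilde h(x))=0$ once $r$ is small. By dominated convergence, $r^{-k}\tilde J(b_r)$ tends to $\epsilon J_f(1_{\{y\}})$ if $j=0$, and to $0$ if $j\geq1$.

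Finally $J_f(1_{\{y\}})_c\neq0$. It equals $Df(y)^{-1}(1-1/Df^p(y))^{-1}$ if $y$ has period $p$ and its orbit avoids $C$, and it equals $Df(y)^{-1}$ otherwise. Now \eqref{zj} gives the required estimates.
\end{proof}

\section{Topological classes are contractible}

\begin{theorem}[Global topology]\label{contr}
For every $k\geq1$ and $f\in\Bx$, the class $\T(f)$ is contractible, and it is homeomorphic to the Banach space $E^h(f)$.
\end{theorem}

We will join conjugate maps through maps that are only Lipschitz, smooth the path, and push it back into the class. The last step must work for errors that are small only in $C^0$. Write $f^H=H\circ f\circ H^{-1}$.

\begin{proposition}[A retraction in the $C^0$ topology]\label{retract}
Let $f$ be a $\lambda'$-map and $1<\lambda<\lambda'$. Let $\mathcal H$ be a set of homeomorphisms of $I$ fixing each point of $C$, compact in the uniform topology, with $f^H\in\E_{\lambda'}$ for all $H\in\mathcal H$. Then there are $\epsilon>0$, a space $W$ as in Section \ref{vert}, and a map $t$ from
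$$\mathcal N=\{g\in\E_{\lambda'}\colon|g-f^H|_0<\epsilon\text{ for some }H\in\mathcal H\}$$
to $\R^{\hat C}$, Lipschitz for $|\cdot|_0$, such that $g+w_{t(g)}$ is a $\lambda$-map conjugate to $f$. If $g$ is conjugate to $f$, then $t(g)=0$.
\end{proposition}

\begin{proof}
Fix $N$ with $\lambda^N>2$. By compactness there is $\delta>0$ such that the cylinders of order $N$ of every $f^H$ have length at least $\delta$. We can also construct $W$ with $2\eta\leq\dist(H(O),C)$ for all $H\in\mathcal H$. Choose $r>0$ such that $|Dw_t|\leq\lambda'-\lambda$ for $|t|\leq r$ and
$$\frac{2r}{\lambda-1}<\min\{\eta,\delta/2\},\qquad\text{and put}\quad\epsilon=\frac{(\lambda-1)r}{2\lambda}.$$

Let $g\in\mathcal N$, with $|g-f^H|_0<\epsilon$, and let $|t|\leq r$. Extend each branch of $g+w_t$ to $\R$ with slope $\sigma_i\lambda$ outside $I_i$. This is a $\lambda$-system $G^t$. Put $h_t=h_{f,G^t}$, which does not depend on $H$. By \eqref{compare},
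\begin{equation}\label{near}
|h_t-H|_0\leq\frac{\epsilon+|t|}{\lambda-1}<\min\{\eta,\delta/2\}.
\end{equation}
Define $\Theta_g(t)_c=h_t(f(c))-g(c)$. Since $H(f(c))=f^H(c)$, we have
$$|\Theta_g(0)|\leq\frac{\epsilon}{\lambda-1}+\epsilon=\frac r2.$$
Next apply \eqref{compare} to $h_t$, with $h_{t'}$ as the comparison function. The error is $e=|(G^t_i-G^{t'}_i)\circ h_{t'}|\leq|t-t'|$, and it vanishes on $O$ by \eqref{near}. So \eqref{tail} gives $|\Theta_g(t)-\Theta_g(t')|\leq|t-t'|/2$.

Thus $\Theta_g$ is a contraction of the ball $|t|\leq r$. Let $t(g)$ be its fixed point. It is Lipschitz in $g$, because \eqref{compare} gives $|\Theta_g-\Theta_{g'}|\leq\lambda|g-g'|_0/(\lambda-1)$. The equation $\Theta_g(t)=t$ says that $G^t(c)=h_t(f(c))$ for all $c\in\hat C$. By \eqref{near}, Lemma \ref{order} applies to $f^H$, $G^t$ and $h_t\circ H^{-1}$. So $g+w_{t(g)}$ is a $\lambda$-map conjugate to $f^H$, and hence to $f$. If $g$ is already conjugate to $f$, then $\Theta_g(0)=0$.
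\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
Let $p\mapsto g_p$ be a continuous map from a sphere $\mathbb S^d$, $d\geq0$, to $\T(f)$. Choose $\lambda'>1$ such that $f$ and all $g_p$ lie in $\E_{\lambda'}$. The conjugacy $h_p$ from $f$ to $g_p$ depends continuously on $p$. The homeomorphisms
$$H_{p,s}=(1-s)h_p+s\,\id,\qquad s\in[0,1],$$
form a compact set $\mathcal H$. The condition $f^H\in\E_{\lambda'}$ reads
$$\sigma_i\big(H(f_i(y))-H(f_i(x))\big)\geq\lambda'(H(y)-H(x))\quad\text{for }x<y\text{ in }I_i,$$
and it is convex in $H$. So $g_{p,s}=f^{H_{p,s}}$ belongs to $\E_{\lambda'}$. This family is continuous in $\B^0$, with $g_{p,0}=g_p$ and $g_{p,1}=f$. Let $\epsilon$ and $\mathcal N$ be given by Proposition \ref{retract}.

Let $B$ replace each branch by its Bernstein polynomial of a fixed large degree. It is a bounded linear operator from $\B^0$ to $\B^k$. It fixes affine functions and preserves monotonicity, so it preserves $\E_{\lambda'}$. By compactness, for large degree $|Bg_{p,s}-g_{p,s}|_0<\epsilon$ for all $p$ and $s$.

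Follow the segment from $g_p$ to $Bg_p$, and then the path $s\mapsto Bg_{p,s}$. This is a homotopy from $p\mapsto g_p$ to the constant $Bf$. It is continuous in $\B^k$ and stays in $\mathcal N$. Composing it with $g\mapsto g+w_{t(g)}$ gives a homotopy in $\T(f)$ from $p\mapsto g_p$ to a constant.

So $\T(f)$ is path connected and all its homotopy groups vanish. A metrizable Banach manifold with these properties is contractible (Palais \cite{palais}). Homotopy equivalent connected metrizable manifolds modelled on a Banach space $F$ are homeomorphic, provided $F$ is homeomorphic to $F^{\mathbb N}$ (Henderson and Schori \cite{hs}). Every infinite-dimensional Banach space has this property (Toru\'nczyk \cite{tor}). Closed subspaces of $\B^k$ of codimension $2n$ are isomorphic to one another, so we can apply this to $\T(f)$ and $F=E^h(f)$.
\end{proof}

We do not know whether $\T(f)$ is always $C^k$ diffeomorphic to $E^h(f)$.

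\section{Cutting and expansion of short intervals}\label{short}

From now on, neighbourhoods of $f$ are taken in $\Bx$, and they are so small that $1<\lambda\leq|Dg|\leq\Lambda$ on them. For such $g$ and a compact interval $K$ define
$$\Sigma_N(g,K)=\sum_P\frac{|P|}{|g^N(P)|},\qquad S_N(f)=\limsup_{g\to f,\ |K|\to0}\Sigma_N(g,K),$$
where $P$ runs over the $N$-pieces of $K$ for $g$. Put $S_0=1$. Each $S_N$ is finite and upper semicontinuous.

For fixed $N$, the distortion of $g^N$ on the $N$-pieces of $K$ tends to $1$ as $g\to f$ and $|K|\to0$, because $Df$ is uniformly continuous on each branch. It follows that $S_{N+N'}\leq S_NS_{N'}$.

\begin{proposition}[Polynomial bound]\label{poly}
For every $f\in\Bx$ there is $Q$ such that $S_N(f)=O(N^Q)$.
\end{proposition}

\begin{proof}
Choose $p$ with $\lambda^p\geq4$ and put $Q=n^p$. Fix $g$ near $f$. For a function $u$ of intervals let
$$\mathcal Lu(K)=\sum_P\frac{|P|}{|g^p(P)|}\,u(g^p(P)),$$
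the sum being over the $p$-pieces of $K$. There are at most $Q$ of them. Let $d_1<\dots<d_q$, with $q\leq Q$, be the distinct lengths of the cylinders of order $p$ of $g$, and let $d_0=0$. Define $u_0=1$, $u_{q+1}=0$ and
$$u_l(K)=\min\Big\{1,\frac{|K|}{2Qd_l}\Big\},\qquad1\leq l\leq q.$$
We claim that
\begin{equation}\label{tri}
\mathcal Lu_l\leq u_l+2Q^2u_{l+1},\qquad0\leq l\leq q.
\end{equation}
A piece $P$ contributes at most $1/4$ to $\mathcal Lu_l(K)$. If $l\geq1$, it also contributes at most $|P|/(2Qd_l)$.

Suppose $K$ contains a cylinder longer than $d_l$. Then $l<q$ and $u_{l+1}(K)\geq1/(2Q)$, so $\mathcal Lu_l(K)\leq Q\leq2Q^2u_{l+1}(K)$.

Otherwise all pieces except the two outer ones have length at most $d_l$, and for $l=0$ there are no such pieces. So $\mathcal Lu_l(K)\leq2/4+Q/(2Q)=1$. For $l\geq1$ we also have $\mathcal Lu_l(K)\leq|K|/(2Qd_l)$. Hence $\mathcal Lu_l(K)\leq u_l(K)$, and \eqref{tri} is proved.

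Iterating \eqref{tri} gives
$$\mathcal L^j1\leq\sum_{l\leq q}\binom jl(2Q^2)^l\leq(1+2Q^2j)^Q,$$
a bound independent of $g$. For fixed $j$, the ratio $\Sigma_{jp}(g,K)/\mathcal L^j1(K)$ tends to $1$ as $g\to f$ and $|K|\to0$. So $S_{jp}(f)\leq(1+2Q^2j)^Q$, and submultiplicativity completes the proof.
\end{proof}

Call $g$ \emph{$N$-generic} if the points $g^j(c)$, with $c\in\hat C$ and $1\leq j\leq N$, are pairwise distinct and lie outside $C$.

\begin{lemma}\label{generic}
The $N$-generic maps are open and dense in $\Bx$. If $f$ is $N$-generic, then $S_N(f)\leq2\lambda^{-N}$.
\end{lemma}

\begin{proof}
Openness is clear. For $N=1$, compose each branch with an affine map near the identity that sends the image of the branch into its own interior. This moves the critical values independently. If $g$ is $N$-generic, small bumps supported near the points $g^N(c)$ move the points $g^{N+1}(c)$ independently and leave the earlier ones fixed. Density follows by induction.

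Let $f$ be $N$-generic. For $g$ near $f$, the points $g^j(c)$, $1\leq j\leq N$, stay at a distance at least $\eta_0$ from $C$, for some $0<\eta_0\leq\min_i|I_i|$. Let $Z$ be a cylinder of $g$ of order $N$. Each endpoint of $Z$ meets $C$ at some time before $N$, since otherwise $Z$ could be enlarged. Let $j\leq j'$ be such times for the two endpoints. Then $g^{j'}(Z)$ has one endpoint in $C$, and the other is in $C$ or of the form $g^{j'-j}(c)$. So $|Z|\geq\eta_0\Lambda^{-N}$. Hence short intervals have at most two $N$-pieces.
\end{proof}

\section{Lamination by topological classes}

We say that the classes \emph{laminate near $f$} if there are an open ball $U\subset E^h(f)$, a topological space $Y$, and a homeomorphism $\Psi$ from $U\times Y$ onto an open neighbourhood of $f$ in $\Bx$, such that each \emph{plaque} $\Psi(U\times\{z\})$ is an open subset of a topological class.

Let $L_g$ be the transfer operator of $g$ with respect to Lebesgue measure. Let $\var$ denote the essential variation on $\R$ of a function extended by zero outside $I$. For $k\geq2$, the map $f$ is \emph{locally Lasota-Yorke stable} if there are $A$ and $\theta<1$ such that
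\begin{equation}\label{LY}
\var L_g^j\varphi\leq A\theta^j\var\varphi+A|\varphi|_{L^1}
\end{equation}
for all $g$ near $f$, all $j\geq1$ and all $\varphi\in BV$. This is the hypothesis of \cite{gs}, with the inequality in its iterated form.

\begin{theorem}[Characterization of laminations]\label{lam}
For $k\geq1$ and $f\in\Bx$, these three conditions are equivalent.
\begin{itemize}
\item[A.] The topological classes laminate near $f$.
\item[B.] $S_N(f)<1$ for some $N$.
\item[C.] The classes laminate near $f$ with a chart $\Psi$ such that $Y\subset\R^{2n}$, both $\Psi$ and $\Psi^{-1}$ are H\"older, each $\Psi(\cdot,z)$ is a $C^k$ embedding, and distinct plaques lie in distinct classes.
\end{itemize}
If $k\geq2$, they are also equivalent to
\begin{itemize}
\item[D.] $f$ is locally Lasota-Yorke stable.
\end{itemize}
The maps satisfying these conditions form an open and dense subset of $\Bx$.
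\end{theorem}

The last statement follows from upper semicontinuity of $S_N$ and Lemma \ref{generic}. Clearly $C\implies A$.

\begin{proof}[Proof of Theorem \ref{lam} ($A\implies B$)]
Let $\Gamma$ be the finite set made of $C$ and the points $f^j(y)$, $j<\tau(y)$, where $y$ is a critical value with $\tau(y)<\infty$. Construct $W$ with $\eta<\dist(\Gamma\setminus C,C)$. Take $v\in\B^k$ with $v_i=0$ and $Dv_i=-\sigma_i$ on $\Gamma\cap I_i$. For small $s>0$, the map
$$\tilde f=f+sv+\psi(sv)$$
given by \eqref{psi} lies in the plaque of $f$. Let $h$ be the conjugacy from $f$ to $\tilde f$.

Elements of $W$ vanish on $\Gamma\setminus C$ and have zero derivative on $\Gamma$. So $\tilde f=f$ on $\Gamma\setminus C$, and \eqref{compare} with $H=\id$ shows that $h$ fixes each point of $\Gamma$. Moreover there is $\theta\in[1/\lambda,1)$ with
\begin{equation}\label{lower}
|D\tilde f_i|=|Df_i|-s\leq\theta|Df_i|\quad\text{on }\Gamma\cap I_i.
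\end{equation}

Fix $N$. Choose $g_\nu\to f$ and intervals $K_\nu$ shrinking to a point $x$, with $\Sigma_N(g_\nu,K_\nu)\to S_N(f)$. We may assume that the set $\Omega$ of words of the $N$-pieces of $K_\nu$ does not depend on $\nu$. Then
$$S_N(f)=\sum_{\omega\in\Omega}|Df_\omega(x)|^{-1}.$$
Write $g_\nu=\Psi(v_\nu,z_\nu)$ and $\tilde f=\Psi(\tilde v,z)$. The maps $\tilde g_\nu=\Psi(\tilde v,z_\nu)$ tend to $\tilde f$, and there are conjugacies $h_\nu$ from $g_\nu$ to $\tilde g_\nu$. Since $|\tilde g_\nu\circ h-h\circ g_\nu|_0\to0$, \eqref{compare} gives $h_\nu\to h$ uniformly.

Let $p=\tau(x)$. If $p\geq N$, then $\Omega$ has one word and $S_N(f)\leq\lambda^{-N}$. Suppose $p<N$. All words of $\Omega$ share their first $p$ letters, so $K'_\nu=g_\nu^p(K_\nu)$ is an interval. It shrinks to $x'=f^p(x)\in C$.

For $\omega\in\Omega$ put $x_0=x$ and $x_{j+1}=f_{\omega_j}(x_j)$. Let $p+l$ be the last index below $N$ with $x_{p+l}\in C$. Call $\xi=\omega_p\dots\omega_{p+l-1}$ the \emph{core} of $\omega$. At most two words have the same core, since there are at most two choices for $\omega_{p+l}$ and the later letters are forced. The points $x_p,\dots,x_{p+l}$ lie in $\Gamma$, so they are fixed by $h$, and \eqref{lower} gives
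$$|Df_\omega(x)|^{-1}\leq\lambda^{-(N-l)}\theta^l|D\tilde f_\xi(x')|^{-1}\leq\theta^N|D\tilde f_\xi(x')|^{-1}.$$
A core of length $l$ is the word of an $l$-piece of $K'_\nu$ for $g_\nu$. Hence it is the word of an $l$-piece of $h_\nu(K'_\nu)$ for $\tilde g_\nu$. These intervals shrink to $h(x')=x'$. So the sum of $|D\tilde f_\xi(x')|^{-1}$ over the cores of length $l$ is at most $S_l(\tilde f)$. In both cases we conclude that
$$S_N(f)\leq2\theta^N\sum_{l<N}S_l(\tilde f).$$
This tends to zero by Proposition \ref{poly}, applied to $\tilde f$.
\end{proof}

In the next two lemmas we assume B. So there are $N$, $\kappa<1$ and $\delta>0$ such that $\Sigma_N(g,K)\leq\kappa$ for all $g$ near $f$ and $|K|\leq\delta$. Write $\mu(\alpha,r)$ for the modulus of continuity of a function $\alpha$.

\begin{lemma}\label{holder}
There is $\gamma\in(0,1]$ such that the conjugacies between maps in a small neighbourhood of $f$ are $\gamma$-H\"older, with a uniform constant.
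\end{lemma}

\begin{proof}
Let $h$ be a conjugacy from $g$ to $\tilde g$. In a small neighbourhood we have $|h-\id|_0\leq\delta/4$. If $|K|\leq r\leq\delta/2$, then $|h(K)|\leq\delta$. The map $h$ sends the $N$-pieces $P$ of $K$ for $g$ to those of $h(K)$ for $\tilde g$. So
$$|h(K)|=\sum_P\frac{|h(P)|}{|\tilde g^N(h(P))|}\,|h(g^N(P))|\leq\kappa\,\mu(h,\Lambda^Nr).$$
Iterating $\mu(h,r)\leq\kappa\,\mu(h,\Lambda^Nr)$ gives the result, with $\Lambda^{-N\gamma}=\kappa$.
\end{proof}

\begin{lemma}\label{four}
There are $A$ and a neighbourhood of $f$ with the following property. Let $g_1,g_2,\tilde g_1,\tilde g_2$ lie in it, with $\tilde g_1\in\T(g_1)$ and $\tilde g_2\in\T(g_2)$. Write $\tilde g_2-\tilde g_1=v+w$, with $v\in E^h(f)$ and $w\in W$. Then
\begin{equation}\label{cone}
|w|_k\leq\tfrac14|v|_k+A|g_1-g_2|_0^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of quadruples tending to $f$ for which \eqref{cone} fails with $A=\nu\to\infty$. We omit the index $\nu$ on the quadruples. Put $\rho=|w|_k>0$. Then $|g_1-g_2|_0^\gamma=o(\rho)$, and $(v+w)/\rho$ is bounded in $\B^1$. Along a subsequence, $(v+w)/\rho\to u$ in $\B^0$ and $w/\rho\to w_*\neq0$ in $W$. So $J_f(u)=J_f(w_*)\neq0$.

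Let $h_1$ and $h_2$ be the conjugacies from $g_1$ to $\tilde g_1$ and from $g_2$ to $\tilde g_2$. Both tend to the identity. The function $\alpha_\nu=(h_2-h_1)/\rho$ is continuous and vanishes on $C$. On each $I_i$,
\begin{equation}\label{approx}
\alpha_\nu\circ g_2=a_\nu\alpha_\nu+u_\nu,\qquad u_\nu=\frac{(v+w)\circ h_2+h_1\circ g_1-h_1\circ g_2}{\rho},
\end{equation}
where $a_\nu(x)$ is the mean of $D\tilde g_1$ between $h_1(x)$ and $h_2(x)$. We have $a_\nu\to Df$ uniformly and, by Lemma \ref{holder}, $u_\nu\to u$ uniformly. Since $|a_\nu|\geq\lambda$, the $\alpha_\nu$ are uniformly bounded.

Let $P=[x,y]$ be an $N$-piece, for $g_2$, of an interval $K$ with $|K|\leq r$. Iterate \eqref{approx} $N$ times at $x$ and at $y$, and subtract. The two orbits use the same branches, and $Df$ and $u$ are uniformly continuous on each branch. Therefore
$$|\alpha_\nu(y)-\alpha_\nu(x)|\leq\frac{|P|}{|g_2^N(P)|}\,\mu(\alpha_\nu,\Lambda^Nr)+o(1),$$
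where $o(1)\to0$ uniformly as $\nu\to\infty$ and $r\to0$. Summing over the at most $n^N$ pieces gives $\mu(\alpha_\nu,r)\leq\kappa\,\mu(\alpha_\nu,\Lambda^Nr)+o(1)$. So the finite number
$$\mu_*=\lim_{r\to0}\limsup_{\nu\to\infty}\mu(\alpha_\nu,r)$$
satisfies $\mu_*\leq\kappa\mu_*$, and it is zero. Thus the $\alpha_\nu$ are equicontinuous. A limit $\alpha$ of a subsequence is continuous, vanishes on $C$, and satisfies $u=\alpha\circ f-Df\cdot\alpha$. This gives $J_f(u)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lam} ($B\implies C$)]
Use coordinates $f+v+w$, with $v\in E^h(f)$ and $w\in W$. Choose $r$ so small that Lemmas \ref{holder} and \ref{four} hold in the box $|v|_k,|w|_k\leq r$. Let $U$ be the open ball of radius $r$ in $E^h(f)$. Take $g=f+v_0+w_0\in\Bx$ with $v_0\in U$ and $|w_0|_k<r/2$. Let $\mathcal P(g)$ be the part of $\T(g)$ in the open box.

We claim that $\mathcal P(g)$ is the graph of a $C^k$ function on all of $U$. By \eqref{cone} with $g_1=g_2=g$, it is the graph of a $1/4$-Lipschitz function on a subset $U'$ of $U$. So its tangent spaces meet $W$ trivially. They have codimension $2n=\dim W$, by Theorem \ref{manifold}. By the Inverse Function Theorem, $U'$ is open and the function is $C^k$.

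Now let $v_j\in U'$ tend to $v\in U$. The points of $\mathcal P(g)$ over $v_j$ converge to a map $\tilde g\in\Bx$. Its $W$-coordinate has norm at most $|w_0|_k+r/2<r$. By Lemma \ref{holder}, the conjugacies from $g$ to these points, and their inverses, are equicontinuous. So a subsequence converges to a conjugacy from $g$ to $\tilde g$. Hence $U'$ is closed in $U$. As $v_0\in U'$, the claim follows.

Let $f+z(g)$ be the point of $\mathcal P(g)$ over $v=0$. By \eqref{cone}, $z(g)$ is a H\"older function of $g$. So the maps $g$ as above with $|z(g)|_k<r/4$ form an open neighbourhood $\mathcal W$ of $f$. Put
$$Y=\{z\in W\colon|z|_k<r/4,\ f+z\in\Bx\},$$
and let $\Psi(v,z)$ be the point of $\mathcal P(f+z)$ over $v$. Its $W$-coordinate has norm less than $r/2$. Hence $\Psi\colon U\times Y\to\mathcal W$ is a bijection with inverse $g\mapsto(v_0,z(g))$. It is H\"older by \eqref{cone}. Each $\mathcal P(g)$ is the entire intersection of a class with the open box, so distinct plaques lie in distinct classes.
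\end{proof}

\begin{proof}[Proof of Theorem \ref{lam} ($B\implies D$)]
This is the argument of Lasota and Yorke \cite{ly}. Fix any $N$ and any $\kappa>S_N(f)$, and put $\rho=1/|Dg^N|$. Since $k\geq2$, the derivative $D\rho$ is bounded uniformly for $g$ near $f$. So for some $\delta>0$, all $g$ near $f$ and all $|K|\leq\delta$,
$$\sum_P\big(\max\nolimits_P\rho+\var_P\rho\big)\leq\kappa,$$
where $\var_P$ is the variation inside $P$. Reducing $\delta$, divide $I$ into intervals $K$ of length $\delta$. For an $N$-piece $P$ of $K$,
$$\var L_g^N(\varphi1_P)=\var(\rho\varphi1_P)\leq\max\nolimits_P\rho\cdot\var_K\varphi+\big(2\max\nolimits_P\rho+\var_P\rho\big)\sup\nolimits_K|\varphi|.$$
Also $\sup_K|\varphi|\leq\var_K\varphi+\delta^{-1}\int_K|\varphi|$. Summing over $P$ and $K$,
$$\var L_g^N\varphi\leq3\kappa\var\varphi+2\kappa\delta^{-1}|\varphi|_{L^1}.$$
By B and submultiplicativity we can take $\kappa=1/6$ for some $N$. Iterate that inequality, and use the one for $N=1$ on the remaining iterates. Since $L_g$ does not increase the $L^1$ norm, we obtain \eqref{LY}.
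\end{proof}

\begin{proof}[Proof of Theorem \ref{lam} ($D\implies B$)]
Fix $N$. Let $K$ be short and let $g$ near $f$ be $N$-generic. The function $L_g^N1_K$ is a sum of one term for each $N$-piece $P$. That term is continuous and positive on $g^N(P)$ and zero elsewhere. It has two jumps, each of size at least $\min_P|Dg^N|^{-1}$.

Two of all these jumps come from the endpoints of $K$, and each of them is at most $\lambda^{-N}$. Every other jump comes from an endpoint of a cylinder, so it is located at a point $g^j(c)$, with $c\in\hat C$ and $1\leq j\leq N$. By genericity this point determines $c$ and $j$. These determine the side of the point on which $g^N(P)$ lies. So such jumps never cancel one another, and
$$\var L_g^N1_K\geq2\sum_P\min\nolimits_P|Dg^N|^{-1}-4\lambda^{-N}.$$
The distortion on each piece is at most $2$, so \eqref{LY} gives
$$\Sigma_N(g,K)\leq2A\theta^N+A|K|+4\lambda^{-N}.$$
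Each piece persists, with nearby endpoints, when $g$ is perturbed. So $\Sigma_N(\cdot,K)$ is lower semicontinuous, and by Lemma \ref{generic} the bound holds for all $g$ near $f$. Thus $S_N(f)\leq2A\theta^N+4\lambda^{-N}$, which is less than $1$ for large $N$.
\end{proof}

\begin{remark}[The classes do not always laminate]
Here is an example of the type found by Keller \cite{keller}. Let $C=\{-1,-1/2,0,1/2,1\}$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1/4]$ and $\chi(1/2)=1$. For $0\leq s<1/4$ let $f_s$ be the odd map with
$$f_s(x)=2x-s+s\chi(x)\ \text{ on }(0,1/2),\qquad f_s(x)=4x-3\ \text{ on }(1/2,1).$$
For $s>0$ the interval $[-s,s]$ is invariant, and $f_s$ has two full branches of slope $2$ on it. So $\Sigma_N(f_s,[-s,s])=1$, and $S_N(f_0)\geq1$ for every $N$. The classes do not laminate near $f_0$, and $f_0$ is not locally Lasota-Yorke stable. Theorems \ref{manifold}, \ref{sharp} and \ref{contr} still apply to it.

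The critical values of $f_s$ are $\pm1$ and the fixed points $\pm s$. So Lemma \ref{order} shows that the $f_s$ with $s>0$ lie in one class. This class does not contain $f_0$, because $f_0(0^+)=0$. The family $t\mapsto f_{t^2}$ is therefore tangent to the horizontal directions for every $t$, and yet it is not a deformation. Without stability, one cannot obtain the classes by integrating horizontal vector fields.
\end{remark}

\end{document}
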